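\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Saturation of the resonance and decay of nonlinear-Schr\"odinger solitons under weak nonlinearity management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fundamental soliton of the one-dimensional NLS equation whose nonlinearity coefficient is modulated with a small amplitude $b$, at a small detuning $\Delta$ from the soliton's intrinsic frequency. The known linear response and the known rate of radiative loss both diverge as $|\Delta|^{-1/2}$. We prove that depletion of the soliton removes the divergence. The resonance has width $\sim b^{4/5}$ and height $\sim b^{3/5}$, and it obeys an integro-differential equation with a single parameter. At negative detuning, runaway emission of radiation has a threshold, $b\sim|\Delta|^{5/4}$, whose coefficient we bound from both sides. Above the threshold, and at nonnegative detuning, we establish an explicit decay law. At exact resonance the soliton loses a fraction $\simeq\frac12(3\pi^2b^2t/64)^{2/3}$ of its norm. The law is proved for the full NLS equation, up to times $b^{-2}$ divided by a power of $\ln(1/b)$.
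\end{abstract}

\section{Introduction}

Solitons of the one-dimensional nonlinear Schr\"odinger (NLS) equation \cite{ZS} describe pulses in optical fibers and matter waves in attractive Bose-Einstein condensates \cite{BEC}. In both settings the nonlinearity can be made a periodic function of the evolution variable. In a condensate this \textit{nonlinearity management} is provided by a Feshbach resonance \cite{FRM}.

Sakaguchi and Malomed \cite{SM} found two resonances under weak management. Higher-order solitons split when they are driven at their breathing frequency, an effect pursued in Ref.~\cite{Yanay}. The fundamental soliton responds resonantly when it is driven at its intrinsic frequency. This second resonance is our subject. It was explained in Ref.~\cite{SM} by a linear Schr\"odinger equation with a point source, which gives a response $\sim b|\Delta|^{-1/2}$ for drive amplitude $b$ and detuning $\Delta$. That theory has no finite limit at $\Delta=0$, and it keeps the soliton's amplitude fixed.

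Radiative losses of periodically perturbed solitons have long been calculated by formal expansions \cite{Gordon,formal}. In particular, Pelinovsky and Yang \cite{PY} derived a nonlinear Fermi golden rule for weak dispersion management. Such rates are inversely proportional to the wavenumber of the emitted waves. Their derivation thus fails at the resonance, where the drive couples the soliton to the edge of the continuous spectrum. On the rigorous side, Cuccagna, Kirr and Pelinovsky \cite{CKP} proved decay under nonlinearity management for small bound states of an external potential, under nondegeneracy assumptions. The golden rule at a spectral edge has been analyzed for linear equations \cite{JN}. For the \emph{undriven} NLS soliton, the slow local decay caused by the edge was treated by Li and L\"uhrmann \cite{LL}. We know of no nonlinear theory of the driven soliton at the edge, nor of a proof of a golden-rule law for this soliton.

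Our objective is to supply both near the resonance. Scaling the initial amplitude to $1$, we consider
\begin{equation}
i\phi_t+\tfrac12\phi_{xx}+[1+\beta(t)]|\phi|^2\phi=0,\qquad
\beta=b\sin\omega t,\qquad \phi(x,0)=\sech x, \label{NLS}
\end{equation}
with $\omega=\frac12+\Delta$. The solution is even and conserves the norm $N=\int|\phi|^2dx=2$. We measure the soliton's amplitude by the simple eigenvalue $\lambda\approx1$ of the Zakharov-Shabat system
\begin{equation}
\chi_{1,x}=\tfrac12\lambda\chi_1+\phi\chi_2,\qquad
\chi_{2,x}=-\tfrac12\lambda\chi_2-\bar\phi\chi_1 . \label{ZS}
\end{equation}
It is real, because for even $\phi$ the pair $(\bar\chi_2(-x),\bar\chi_1(-x))$ solves (\ref{ZS}) with $\bar\lambda$. The undriven equation conserves $\lambda$ \cite{ZS}. Hence $\lambda(t)$ is the amplitude of the soliton that remains if the drive is switched off at time $t$, and $1-\lambda$ is the fraction of the norm that it has lost. We put
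\begin{equation}
c=\frac{\pi b}{8},\quad \mu=c^{4/5},\quad \nu=\frac{\Delta}{\mu},\quad
L=\ln\frac1b,\quad \Omega(t)=\omega-\frac{\lambda^2(t)}2 . \label{scales}
\end{equation}
Thus $\Omega$ is the current detuning. Throughout, $b>0$ is sufficiently small and $|\Delta|\le L^{-26}$. Constants in $O(\cdot)$ and $\lesssim$ do not depend on $b$, $\Delta$ or $t$. We write $\langle x\rangle=\sqrt{1+x^2}$, $\hat h(k)=\int e^{-ikx}h\,dx$ and $(f,h)=\Re\int\bar fh\,dx$.

Section 2 treats the saturation of the resonance. The threshold and the decay law are obtained in Section 3, and Section 4 states what remains open.

\section{Saturation of the resonant response}

\subsection{Results}

For a continuous real function $W(s)$, define
\begin{equation}
Z(s)=\int_0^s\frac{\exp\bigl(i\int_{s'}^sW\bigr)}{\sqrt{2\pi i(s-s')}}\,ds',\qquad
M(s)=2\int_0^s\Re Z\,ds'. \label{ZM}
\end{equation}
The \textit{reduced equation} is
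\begin{equation}
W(s)=\nu+\tfrac12M(s). \label{red}
\end{equation}
On a bounded interval, a change $\delta W$ alters $Z(s)$ by at most $C\int_0^s|\delta W|$. Therefore (\ref{red}) has a unique global solution, which depends continuously on $\nu$.

\begin{theorem}
Fix $S>0$, and let $W,Z$ solve (\ref{ZM}), (\ref{red}). For $0\le t\le S/\mu$,
\begin{align}
\Omega(t)&=\mu W(\mu t)+O(L^5b), \label{T1a}\\
|\phi(0,t)|&=1-c^{3/5}\Re\bigl[e^{-i\omega t}Z(\mu t)\bigr]+O(L^5b^{7/10}). \label{T1b}
\end{align}
The constants depend only on $S$.
\end{theorem}

The response is thus finite at $\Delta=0$. It has height $\sim b^{3/5}$ and width $\sim b^{4/5}$, and it develops in a time $\sim b^{-4/5}$. The exponents have a simple origin. In a time $1/\Delta$ the soliton emits a norm $\sim b^2\Delta^{-3/2}$. This shifts its frequency by an amount comparable to $\Delta$ when $\Delta^{5/2}\sim b^2$.

The published simulations provide a check. For $|\nu|\gg1$ and $s\sim1/|\nu|$, one may replace $W$ by $\nu$. Then $Z$ is a Fresnel integral, whose maximum modulus is $1.34\,(2|\nu|)^{-1/2}$. For a soliton of initial amplitude $A_0$, Eq.~(\ref{T1b}) then gives a peak-to-peak variation $2.68\,A_0^2c/\sqrt{2|\omega-A_0^2/2|}$. With $A_0=2$ and $b=10^{-4}$, this is $3.0\times10^{-4}|\omega-2|^{-1/2}$. The numerical fit in Fig.~1(b) of Ref.~\cite{SM} is $0.0003\,|\omega-2|^{-1/2}$. The source strength $c$ is half of that in the model equation of Ref.~\cite{SM}, for the reason shown in Eq.~(\ref{half}) below.

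\subsection{Separation of the soliton and the radiation}

Let $Q=Q_A=A\sech Ax$, $\tau=A\tanh Ax$ and $D=A^2-\partial_x^2$, with $A$ near $1$. The linearization of the undriven equation about $e^{iA^2t/2}Q$ is $u_t=\mathcal Lu$, where
\[
\mathcal Lu=\tfrac12H_-\Im u-\tfrac i2H_+\Re u,\qquad H_+=D-6Q^2,\quad H_-=D-2Q^2 .
\]
We convert it to the free equation by Gordon's transformation \cite{Gordon}, which encodes Kaup's eigenfunctions \cite{Kaup}. Put $G_+=-(\partial_x-\tau)^2$ and $G_-=G_+-2Q^2$. From $\tau'=Q^2$, $Q'=-\tau Q$ and $\tau^2+Q^2=A^2$ one verifies
\begin{gather*}
H_\pm G_\pm=G_\mp D,\qquad G_\pm^*G_\mp=D^2,\\
G_+^*Q=G_-^*\partial_AQ=0,\qquad G_+^*Q^3=\tfrac12DQ^3 ,
\end{gather*}
where the asterisk denotes the adjoint. Define
\[
\mathcal Uw=G_+D^{-1}\Re w+iG_-D^{-1}\Im w,\qquad
\mathcal Pu=D^{-1}(G_-^*\Re u+iG_+^*\Im u).
\]
Then $\mathcal{PU}=1$, $\mathcal{LU}=\mathcal U(-\frac i2D)$ and $\mathcal{PL}=-\frac i2D\mathcal P$. The range of $\mathcal U$ obeys
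\begin{equation}
(Q,u)=(i\partial_AQ,u)=0 . \label{orth}
\end{equation}
Since $G_\pm^*$ are of second order, the even kernel of $\mathcal P$ is spanned by $iQ$ and $\partial_AQ$. As $(Q,\partial_AQ)=1$, it follows that $\mathcal{UP}u=u$ for every even $u$ obeying (\ref{orth}). In particular,
\begin{equation}
\mathcal P(iQ^3)=\tfrac i2Q^3,\qquad iQ^3=iA^2Q+\mathcal U(\tfrac i2Q^3). \label{half}
\end{equation}

The operators $D^{-1}$ and $\partial_xD^{-1}$ have exponentially decaying kernels. So $\mathcal U$ and $\mathcal P$ are bounded in $H^1$ with any polynomial weight. Apart from terms with exponentially decaying coefficients, which we call \textit{local}, they equal the complex-linear operators
\[
\mathcal U_\infty w=m_0w+\tanh x\;m_1w,\qquad
\mathcal P_\infty h=m_0h-m_1(\tanh x\;h).
\]
Here $m_0=1-2A^2D^{-1}$ and $m_1=2A\partial_xD^{-1}$.

Call $T\le b^{-2}$ \textit{admissible} if, for $t\le T$, $\phi$ is within a fixed small $H^1$ distance of the set $\{e^{i\theta}Q_1\}$. The implicit function theorem then gives the usual decomposition \cite{Weinstein}
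\[
\phi=e^{i\theta(t)}\bigl(Q_{A(t)}+u\bigr),\qquad A(0)=1,\quad\theta(0)=0,
\]
with $u$ obeying (\ref{orth}). Conservation of $N$ gives $1-A=\frac12\|u\|_2^2$. We set
\[
w=\mathcal Pu,\qquad v=e^{i\theta}w,\qquad
r(t)=\|\langle x\rangle^{-2}v\|_{H^1},\qquad \rho=r^2+br .
\]
With $\gamma=\dot\theta-A^2/2$, Eq.~(\ref{NLS}) becomes
\begin{align*}
u_t={}&\mathcal Lu-\dot A\,\partial_AQ-i\gamma(Q+u)+i\beta Q^3+i(1+\beta)|u|^2u\\
&+i(1+\beta)Q(2|u|^2+u^2)+i\beta Q^2(2u+\bar u).
\end{align*}
Differentiating (\ref{orth}), and using $H_-Q=0$ and $H_+\partial_AQ=-2AQ$, we find
\begin{equation}
|\dot A|+|\gamma-\beta A^2|\lesssim\rho . \label{mod}
\end{equation}
We now apply $\mathcal P$, noting that $\mathcal P(iu)-iw$ is local. The result is $v_t=\frac i2v_{xx}+F$ with $v(0)=0$, where
\begin{equation}
F=\tfrac i2\beta e^{i\theta}Q^3+(1+\beta)\,\mathcal C_A(v)+\dot A\,\mathcal K_Av+F_{\rm loc}. \label{F}
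\end{equation}
Here $\mathcal C_A(v)=i\mathcal P_\infty(|\mathcal U_\infty v|^2\mathcal U_\infty v)$ and $\mathcal K_A=(\partial_A\mathcal P_\infty)\mathcal U_\infty$. Each remaining term has an exponentially decaying factor, so $\|\langle x\rangle F_{\rm loc}\|_{H^1}\lesssim\rho$.

The terms of order $r^2$ in $\dot A$ are too large for our purpose. They are absent from $\dot\lambda$.

\begin{lemma}
At admissible times, $|\lambda-A|\lesssim r^2$ and
\begin{equation}
\dot\lambda=-\tfrac12\beta\int Q^3\,\Im w\,dx+O(br^2). \label{lam}
\end{equation}
\end{lemma}

\begin{proof}
System (\ref{ZS}) is an eigenvalue problem for a first-order operator in which $\phi$ is a bounded multiplier. Conjugation by $\langle\delta x\rangle^m$, $|m|\le12$, changes this operator by $O(\delta)$ in norm. Taking $\delta$ small, we see that its resolvent on a small circle around the eigenvalue is bounded in these weighted $L^2$ spaces. So are the spectral projector and the reduced resolvent. In the perturbation series \cite{Kato}, the $j$th derivative of $\lambda$ consists of finitely many matrix elements of the perturbations and reduced resolvents, taken between the eigenfunction and its adjoint. Hence, near $Q$,
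\begin{equation}
|d^j\lambda[h_1,\dots,h_j]|\lesssim\prod_{l\le j}\|\langle x\rangle^{-4}h_l\|_\infty,\qquad 1\le j\le3 . \label{locality}
\end{equation}
At $\phi=Q$ we have $\lambda=A$ and $\chi=(e^{-Ax/2},-e^{Ax/2})Q$. For even $h$ this gives
\[
d\lambda[h]=-\frac{\int(\bar h\chi_1^2+h\chi_2^2)\,dx}{\int\chi_1\chi_2\,dx}=(Q,h).
\]
The first claim now follows from (\ref{orth}) and (\ref{locality}).

The undriven flow conserves $\lambda$, so $\dot\lambda=\beta\,d\lambda(\phi)[i|\phi|^2\phi]$. Expanding in $u$ with the help of (\ref{locality}), we get
\[
\dot\lambda=-\beta B(u,iQ^3)+O(br^2),\qquad B(h,h')=(h,h')-d^2\lambda(Q)[h,h'] .
\]
The form $B$ is half the Hessian of the conserved, phase-invariant quantity $N-2\lambda$ at its critical point $Q$. Therefore $B(\cdot,iQ)=0$, and $B$ is conserved by the linearized flow.

Evaluate $B$ on the linearized solution $h(t)=\mathcal Ue^{-itD/2}f$, where $f$ is an even Schwartz function, and let $t\to\infty$. The free wave and its derivatives tend to zero uniformly, so $d^2\lambda[h,h]\to0$. Also $\|h\|_2\to\|f\|_2$, because $G_\pm^*G_\pm-D^2$ have exponentially decaying coefficients. Thus $B(\mathcal Uf,\mathcal Uf)=\|f\|_2^2$. Polarization and (\ref{half}) give $B(u,iQ^3)=(w,\frac i2Q^3)$, which is (\ref{lam}).
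\end{proof}

\subsection{Estimates for the radiation}

We use a supremum norm in the space-time Fourier variables, in the spirit of Bourgain and Gr\"unrock \cite{BG}. With $I_n=[n,n+1]$, let
\begin{gather*}
\|h\|_X^2=\sum_{n\in\mathbb Z}\langle n\rangle^2\sup_{I_n}|\hat h|^2,\qquad
\|F\|_Y^2=\sum_{n\in\mathbb Z}\langle n\rangle^2y_n^2,\\
y_n=\sup_{k\in I_n,\ E\in\mathbb R,\ t\le T}\Bigl|\int_0^te^{iEt'}\hat F(k,t')\,dt'\Bigr| .
\end{gather*}
Then $\|h\|_{H^1}\lesssim\|h\|_X\lesssim\|\langle x\rangle h\|_{H^1}$ and $\|F\|_Y\le\int_0^T\|F\|_X\,dt$.

\begin{lemma}
Let $T\le b^{-2}$, and let $F$ be any source with $y=\|F\|_Y<\infty$. The solution of $v_t=\frac i2v_{xx}+F$, $v(0)=0$, obeys for $t\le T$:
\begin{itemize}
\item[(a)] $\|v(t)\|_X\le y$;
\item[(b)] $\int_0^T\|\langle x\rangle^{-2}v\|_{H^1}^2dt\lesssim L^3y^2$;
\item[(c)] $\bigl|\int_0^te^{iEt'}\int p(x)\,v\,dx\,dt'\bigr|\lesssim L|E|^{-1/2}\|p\|_1\,y$ for $0<|E|\le2$;
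\item[(d)] $\|v^{(1)}\overline{v^{(2)}}v^{(3)}\|_Y\lesssim L^4y^3$, if the $v^{(j)}$ are obtained from $v$ by bounded Fourier multipliers in $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Duhamel's formula gives $|\hat v|\le y_n$ on $I_n$, which is (a). Let $\tilde v(k,E)=\int_0^te^{iEt'}\hat v\,dt'$ and $\eta=1/L$. Integrating by parts, and using $T^\eta\le e^2$, we obtain
\begin{equation}
|\tilde v|\le y_n\min\Bigl(T,\frac2{|E-k^2/2|}\Bigr)\lesssim y_n|E-k^2/2|^{\eta-1},\qquad k\in I_n . \label{vt}
\end{equation}
Integration over $k$ gives (c).

We use two elementary facts for $j=1,2$ and $l\le3$. The convolution of $|E|^{\eta-1}$ with $|E|^{j\eta-1}$ is $O(L)|E|^{(j+1)\eta-1}$. The integral of $|k|^{l\eta-1}$ over any unit interval is $O(L)$. Hence
\[
\Bigl\|\int_{I_n}|E-k^2/2|^{\eta-1}dk\Bigr\|_{L^2_E}^2\lesssim
L\iint_{I_n^2}|(k-k')(k+k')|^{2\eta-1}dk\,dk'\lesssim L^3 .
\]
The transform of $\langle x\rangle^{-2}$ is $\pi e^{-|k|}$. So at wavenumber $k$ the transform of $\langle x\rangle^{-2}v$ has $L^2_E$ norm $\lesssim L^{3/2}\sum_ne^{-|k-n|}y_n$. The Plancherel and Young inequalities give (b).

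For (d), cut off each factor to $[0,t]$ and convolve the bounds (\ref{vt}), with $k=k_1-k_2+k_3$. The two frequency integrations yield
\[
O(L^2)\,\bigl|E-k^2/2+(k-k_1)(k-k_3)\bigr|^{3\eta-1}.
\]
Integration over $k_3$ in a unit interval gives $O(L^3)|k-k_1|^{3\eta-1}$. Integration over $k_1$ in a unit interval then gives $O(L^4)$. The $n$th coefficient of the product is therefore $\lesssim L^4\sum y_{n_1}y_{n_2}y_{n_3}$, summed over $|n_1-n_2+n_3-n|\le3$. Sequences with $\sum\langle n\rangle^2y_n^2<\infty$ form a convolution algebra, so (d) follows.
\end{proof}

Two further remarks handle the coefficients in (\ref{F}).

\textit{Slow factors.} We have
\begin{equation}
\int_{t_1}^taf\,dt'=a(t_1)\int_{t_1}^tf\,dt'+\int_{t_1}^t\dot a(t'')\int_{t''}^tf\,dt'\,dt''. \label{slow}
\end{equation}
So in an estimate that holds for integrals over all subintervals, an extra factor $a(t)$ costs only its initial size plus its total variation. This applies equally if $a$ is a function of $x$ or a multilinear operator.

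\textit{The factor $\tanh x$.} We first show that every Schwartz seminorm of $\phi$ grows at most polynomially in $t$. For constant $\beta$, the NLS equation has invariants $\|\partial_x^m\phi\|_2^2+R_m(\phi;\beta)$, where $R_m$ is the integral of a differential polynomial with at most $2m-2$ derivatives in each term \cite{ZS}. Along (\ref{NLS}) their time derivative is $\dot\beta\,\partial_\beta R_m$. Both $R_m$ and $\partial_\beta R_m$ are $O(\|\phi_x\|_2)$ for $m=1$, and are bounded by a polynomial in $\|\phi\|_{H^{m-1}}$ for $m\ge2$. Induction bounds all Sobolev norms polynomially. The weighted norms follow from
\[
\frac d{dt}\|\langle x\rangle^m\phi\|_2\lesssim\|\langle x\rangle^{m-1}\phi_x\|_2\lesssim
\|\langle x\rangle^m\phi\|_2^{1-1/m}\|\phi\|_{H^m}^{1/m}.
\]

Multiplication by $a(x)$ has norm $\lesssim\|\langle k\rangle\hat a\|_1$ in $X$ and in $Y$. Write
\[
\tanh x=\tanh\frac xR+\int_1^R\frac x\ell\,\sech^2\frac x\ell\;\frac{d\ell}\ell .
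\]
The integral is a multiplier of norm $O(\ln R)$, while $\|\tanh(x/R)h\|_X\lesssim R^{-1}\|\langle x\rangle^2h\|_{H^1}$. Take $R$ to be a large power of $1/b$. For the fields in (\ref{F}), multiplication by $\tanh x$ then costs a factor $O(L)$ and an additive error $O(b^{10})$ in $X$ or $Y$. The same holds for powers of $\tanh x$, since $\tanh^2x=1-\sech^2x$.

We can now close the estimates. Define $\Theta(t)=\int_0^t\Omega\,dt'$ and
\begin{gather}
g(t)=\beta e^{i(\omega t-\Theta)}=\tfrac{ib}2e^{-i\Theta}(1-e^{2i\omega t}),\nonumber\\
z(t)=\int_0^t\frac{e^{-i\Theta(t')}\,dt'}{\sqrt{2\pi i(t-t')}},\qquad
m(t)=2\int_0^t\Re(e^{i\Theta}z)\,dt'. \label{zm}
\end{gather}
Split $v=v_0+v_1$, where $v_0$ is generated by the source $F_0=\frac i2gQ_1^3$ and $v_1$ by $F-F_0$.

\begin{lemma}
Let $T$ be admissible and $b\le\varepsilon\le L^{-4}$. Suppose that
\begin{equation}
b\sqrt T\le\varepsilon,\qquad \sup_{E\in\mathbb R,\ t\le T}\Bigl|\int_0^te^{iEt'}g\,dt'\Bigr|\le\varepsilon . \label{H}
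\end{equation}
Then
\begin{equation}
\sup_{t\le T}\|u\|_{H^1}\lesssim\varepsilon,\qquad
\int_0^T\rho\,dt+\|F-F_0\|_Y\lesssim L^3\varepsilon^2, \label{bounds}
\end{equation}
and
\begin{equation}
\dot\Omega=c^2\Re\bigl[\alpha(1-e^{-2i\omega t})e^{i\Theta}z\bigr]
+\tfrac12\Im\Bigl[\bar g\int p\,v_1\,dx\Bigr]+O(b^2+br^2). \label{main}
\end{equation}
Here $\alpha(t)$ and $p(x,t)$ start from $1$ and $Q_1^3$. Their total variations, that of $p$ being taken in any Schwartz seminorm, are $O(L^3\varepsilon^2)$.
\end{lemma}

\begin{proof}
By (\ref{H}), $\|F_0\|_Y\le C_0\varepsilon$. The norm $\|F\|_Y$ is continuous in $T$ and vanishes at $T=0$, so we may assume $\|F\|_Y\le2C_0\varepsilon$ provided that we improve this bound. Lemma 2(b) and the Cauchy-Schwarz inequality give $\int\rho\lesssim L^3\varepsilon^2$. Put
\[
\vartheta=\theta-\omega t+\Theta+(b/\omega)(A^2\cos\omega t-1).
\]
Then $\vartheta(0)=0$, and $|\dot\vartheta|\lesssim\rho$ by (\ref{mod}) and Lemma 1. Also $\beta e^{i\theta}=ge^{i\vartheta}+O(b^2)$.

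We estimate the four terms of (\ref{F}) in $Y$.
\begin{itemize}
\item By (\ref{slow}), the first differs from $F_0$ by $\lesssim\varepsilon\int\rho+b^2T$.
\item The second is $\lesssim L^5\varepsilon^3+b^{10}$, by Lemma 2(d) and the two remarks. The factor $\beta$ only shifts $E$.
\item The third is $\lesssim(L\varepsilon+b^{10})\int\rho$, by Lemma 2(a).
\item The fourth is $\lesssim\int\rho$.
\end{itemize}
Thus $\|F-F_0\|_Y\lesssim L^3\varepsilon^2=o(\varepsilon)$. This improves the assumed bound and proves (\ref{bounds}).

Lemma 1 now shows that $\Omega$ has total variation $O(L^3\varepsilon^2)$, and that
\[
\dot\Omega=\tfrac12\Im\Bigl[\bar g\int p\,v\,dx\Bigr]+O(b^2+br^2),\qquad p=Ae^{-i\vartheta}Q_A^3 .
\]
Expansion of the free propagator gives, for $\sigma>0$,
\[
\int p\,e^{i\sigma\partial_x^2/2}Q_1^3\,dx=\frac{\pi/2}{\sqrt{2\pi i\sigma}}\int p\,dx
+O\Bigl(\frac1{\sqrt\sigma\,(1+\sigma)}\Bigr).
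\]
The error is integrable in $\sigma$. Since $2\omega-\Omega\ge\frac12$, integration by parts also gives
\begin{equation}
\int_{t_1}^{t_2}|t-t'|^{-1/2}e^{\pm i(2\omega t'-\Theta(t'))}dt'=O(1),\qquad t,t_1,t_2\in[0,T]. \label{fast}
\end{equation}
Hence $\int pv_0\,dx=-cz\int p\,dx+O(b)$. Finally, $\int p\,dx=\frac\pi2\alpha$ with $\alpha=A^3e^{-i\vartheta}$. This yields (\ref{main}).
\end{proof}

The first bound in (\ref{bounds}) keeps $\phi$ strictly inside the admissible neighborhood. An admissible interval can therefore be extended as long as (\ref{H}) holds.

\subsection{Derivation of the reduced equation}

We prove Theorem 1. For $1\le T\le b^{-5/6}$, condition (\ref{H}) holds with $\varepsilon=bT$, because $|g|\le b$. All such $T$ are thus admissible. Integrate (\ref{main}) in time. Since $|z|\lesssim\sqrt T$, replacing $\alpha$ by $1$ costs $L^3\varepsilon^2b^2T^{3/2}$. The term with $e^{-2i\omega t}$ then contributes $O(b^2T)$, as is seen by exchanging the two time integrations and using (\ref{fast}). By Lemma 2(b), the term with $v_1$ contributes $\lesssim b\sqrt T\,L^{9/2}\varepsilon^2$. Altogether,
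\begin{equation}
\Omega=\Delta+\tfrac12c^2m+e(t),\qquad |e|\lesssim L^5b^3T^{5/2}+b^2T . \label{approx}
\end{equation}
Let $\check W(s)=\Omega(s/\mu)/\mu$, and define $\check Z,\check M$ from it by (\ref{ZM}). Then $e^{i\Theta}z=\mu^{-1/2}\check Z$ and $m=\mu^{-3/2}\check M$. Since $c^2=\mu^{5/2}$, Eq.~(\ref{approx}) reads
\begin{equation}
\check W=\nu+\tfrac12\check M+e/\mu . \label{approx2}
\end{equation}
For $T=S/\mu$ we have $e=O(L^5b)$. Gronwall's inequality gives $|\check W-W|+|\check Z-Z|\lesssim L^5b^{1/5}$, which proves (\ref{T1a}).

For (\ref{T1b}) we need a pointwise bound on $v_1$. Now $\varepsilon\sim b^{1/5}$. The dispersive estimate gives $\|v_0\|_{W^{1,\infty}}\lesssim b\sqrt T\lesssim b^{3/5}$ and $\|v_0\|_2\lesssim bT^{3/4}\lesssim b^{2/5}$. Lemmas 2 and 3 give
\[
\|v_1\|_{H^1}\lesssim L^3b^{2/5},\qquad
\int_0^T\|\langle x\rangle^{-2}v_1\|_{H^1}^2dt\lesssim L^9b^{4/5}.
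\]
In particular, $\|v\|_2+\|v\|_\infty\lesssim L^3b^{2/5}$. The four terms of $F-F_0$ contribute to $\|v_1\|_\infty$ at most constant multiples of, respectively,
\begin{gather*}
b\sqrt T\,L^3\varepsilon^2\lesssim L^3b,\qquad
\sqrt T\,\sup\|v\|_2^2\|v\|_\infty\lesssim L^9b^{4/5},\\
\sup\bigl(\|v\|_2\|v\|_{H^1}\bigr)^{1/2}\int\rho\lesssim L^5b^{7/10},\qquad
\int_0^t\frac{\rho\,dt'}{\sqrt{1+t-t'}}\lesssim L^9b^{4/5}.
\end{gather*}
The third bound uses the Gagliardo-Nirenberg inequality, and the others use the dispersive estimate. So $\|v_1\|_\infty\lesssim L^5b^{7/10}$.

As in Lemma 3, $v_0(0,t)=-cz+O(b)$. The definition of $G_+$ gives $\Re u(0,t)=\Re w(0,t)$. Moreover, $1-A$ and $|u(0,t)|^2$ are $O(L^6b^{4/5})$, and $\theta=\omega t-\Theta+O(L^3b^{2/5})$. Inserting these facts in $|\phi(0,t)|=|A+u(0,t)|$ proves (\ref{T1b}). \qed

\section{Resonant decay of the soliton}

\subsection{Results}

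Loss of norm lowers the soliton's frequency, and so it raises $\Omega$. At negative detuning, where the linear theory predicts a bounded localized response, this feedback can carry the soliton across the resonance. Whether it does depends on $\nu$. Put
\[
\nu_1=\tfrac56\bigl(\tfrac32\bigr)^{2/5}\approx0.980,\qquad
\nu_2=5\cdot2^{-9/5}\approx1.436 .
\]

\begin{theorem}
Fix $\nu_0>\nu_2$. If $\nu\le-\nu_0$, then $|1-\lambda(t)|\le1.2\,\mu$ for all $t\le b^{-5/6}$.
\end{theorem}

\begin{theorem}
Fix $0\le\nu_0<\nu_1$ and $\delta>0$. There is $s_*$ such that the following holds for all sufficiently small $b$. Let $\nu\ge-\nu_0$ and $\kappa_*=\sqrt{2\max(\Delta,0)}$. For
\[
s_*c^{-1}\max(\mu,\Delta)^{1/4}\le t\le b^{-2}L^{-39},
\]
the amplitude obeys
\begin{equation}
\left|\frac{1-\lambda^2(t)}{(\kappa_*^3+3c^2t)^{2/3}-\kappa_*^2}-1\right|\le\delta . \label{law}
\end{equation}
Throughout this time, $\phi$ is within $O(L^{-5})$ in $H^1$ of a soliton of amplitude $\lambda(t)$.
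\end{theorem}

Thus, for $\Delta<0$, the loss stays $O(b^{4/5})$ over an unbounded number of the time scales $1/\mu$ if $b\le1.62\,|\Delta|^{5/4}$. It runs away if $b\ge2.62\,|\Delta|^{5/4}$. At exact resonance,
\[
1-\lambda(t)\simeq\frac12\Bigl(\frac{3\pi^2}{64}\,b^2t\Bigr)^{2/3},\qquad b^{-4/5}\ll t\le b^{-2}L^{-39}.
\]
By the end of this interval the loss exceeds every positive power of $b$.

Equation (\ref{law}) is the integral of the golden-rule rate $\dot\Omega=c^2/\sqrt{2\Omega}$, which is of the type derived formally in Refs.~\cite{formal,PY}. Theorem 3 proves this rate. It also shows that the rate governs solutions which start at its singular point, or even below it, where the golden rule predicts no emission.

\subsection{Analysis of the threshold}

For any continuous real $W$, consider
\[
\psi(\xi,s)=\int_0^s\frac{\exp\bigl[i\xi^2/(2(s-s'))+i\int_{s'}^sW\bigr]}{\sqrt{2\pi i(s-s')}}\,ds' .
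\]
Then $\psi(0,s)=Z$ and $\hat\psi_s=-i(k^2/2-W)\hat\psi+1$. Integration by parts shows that $\hat\psi=O(\langle k\rangle^{-2})$. Differentiating $|\hat\psi|^2$ and $\frac12k^2|\hat\psi|^2+2\Im\hat\psi$, and integrating over $k$, we find
\begin{equation}
\|\psi\|_2^2=M,\qquad \tfrac12\|\psi_\xi\|_2^2+2\Im Z=\int_0^sW\,dM . \label{energy}
\end{equation}
Furthermore,
\[
|\psi(\xi,s)-Z|\le\int_0^\infty\frac{|e^{i\xi^2/2\sigma}-1|}{\sqrt{2\pi\sigma}}\,d\sigma=C|\xi| .
\]
So $|\psi|\ge|Z|/2$ on an interval of length $|Z|/C$. Consequently,
\begin{equation}
|Z|^3\lesssim M,\qquad\text{and likewise}\qquad |z|^3\lesssim m . \label{cube}
\end{equation}

\begin{proof}[Proof of Theorem 2]
Since $|Z|^2\le\|\psi\|_2\|\psi_\xi\|_2$, minimization over $\|\psi_\xi\|_2$ bounds the left-hand side of the second identity in (\ref{energy}) from below by $-\frac32M^{1/3}$. Apply this to $\check W$, and suppose that $\check M$ first reaches $M_*=4^{3/5}$ at some $s\le\mu b^{-5/6}$. By (\ref{approx2}),
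\[
-\tfrac32M_*^{1/3}\le\nu M_*+\tfrac14M_*^2+\int_0^s\frac e\mu\,d\check M .
\]
Up to that moment $d\check M/ds=O(1)$, by (\ref{cube}). The last integral is therefore $O(b^{-5/6}\sup|e|)=O(L^5b^{1/12})$. It follows that
\[
-\nu\le\tfrac14M_*+\tfrac32M_*^{-2/3}+o(1)=\nu_2+o(1),
\]
a contradiction. Hence $0\le\check M<M_*$. The theorem follows from $\frac12(1-\lambda^2)=\frac12\mu\check M+e$ and $M_*/2<1.15$.
\end{proof}

For the opposite case we examine the time spectrum of a bounded solution, an idea used in the theory of global attraction \cite{Komech}.

\begin{lemma}
If $\nu>-\nu_1$, the solution of (\ref{red}) has $\sup W=+\infty$.
\end{lemma}

\begin{proof}
We have $W\ge\nu$. Suppose that $W$ is bounded. For small $\epsilon>0$ and $\zeta=E+i\epsilon$, write
\[
[f]=2\epsilon\int_0^\infty e^{-2\epsilon s}f\,ds,\qquad \tilde f(E)=\int_0^\infty e^{i\zeta s}f\,ds .
\]
Let $q=\exp(-i\int_0^sW)$. By Plancherel's theorem, $dP=(\epsilon/\pi)|\tilde q|^2dE$ is a probability measure. The transform of $q\hat\psi$ is $i\tilde q/(\zeta-k^2/2)$, so
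\[
[M]=\int J\,dP,\qquad J(E)=\frac1{2\pi}\int\frac{dk}{(E-k^2/2)^2+\epsilon^2}.
\]
Next, $\widetilde{Wq}=\zeta\tilde q-i$, and $(\epsilon/\pi)\int|\widetilde{Wq}|^2dE=[W^2]$ is bounded. With $R=\epsilon^{-1/3}$, this implies $P(|E|>R)\lesssim\epsilon/R+R^{-2}\to0$. The Cauchy-Schwarz inequality then gives
\[
[W]=\frac\epsilon\pi\Re\int\overline{\tilde q}\;\widetilde{Wq}\,dE=\int_{|E|\le R}E\,dP+o(1).
\]
By (\ref{red}),
\[
\nu=[W]-\tfrac12[M]\le\int_{|E|\le R}\bigl(E-\tfrac12J\bigr)\,dP+o(1).
\]
For $0\le E\le R$ we have $J\gtrsim1/(\epsilon\sqrt R)\gg R$. For $E<0$, $J$ is increasing in $E$, and it tends to $(2|E|)^{-3/2}$ uniformly away from $E=0$. Letting $\epsilon\to0$, and writing $E=-a^2/2$, we obtain
\[
\nu\le-\min_{a>0}\Bigl(\frac{a^2}2+\frac1{2a^3}\Bigr)=-\nu_1 ,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Analysis of the long-time decay}

We prove Theorem 3. The difficulty is that the radiation is controlled by the spectrum of $g$, through (\ref{H}), while that spectrum is shaped by the radiation. We show step by step that $\Omega$ keeps increasing. The source then never dwells on one frequency, and its spectrum stays small. It suffices to obtain (\ref{law}) with $O(\delta)$ in place of $\delta$, for small $\delta$.

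\textit{The starting point.} Let $\Lambda$ be a large constant, to be chosen in terms of $\delta$. If $\nu\ge\Lambda$, put $t_0=0$. Otherwise, Lemma 4 and compactness give $S$ such that $\max_{s\le S}W>\Lambda+1$ for every $\nu\in[-\nu_0,\Lambda]$. By Theorem 1, $\Omega$ reaches $\Lambda\mu$ at some $t_0\le S/\mu$. In both cases $\Omega(t_0)\ge\Lambda\mu$, and $c^2m(t_0)\le8\Omega(t_0)$ by (\ref{approx}). We take $b$ so small that $L\ge S$. The constants below do not depend on $\Lambda$ or $S$.

\textit{The steps.} Define
\[
\Omega_j=\Omega(t_j),\quad \kappa_j=\sqrt{2\Omega_j},\quad
d_j=\sqrt{\kappa_j}/c,\quad t_{j+1}=t_j+d_j,\quad P_j=\Omega_jd_j .
\]
Note that $P_j=2^{1/4}(\Omega_j/\mu)^{5/4}$. We claim that, as long as $\kappa_j\le2L^{-13}$, the time $t_{j+1}$ is admissible and
\begin{gather}
\Bigl|\Omega(t)-\Omega_j-\frac{t-t_j}{d_j^2}\Bigr|\le\frac\delta{d_j}\quad(t_j\le t\le t_{j+1}),\label{step}\\
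c^2m(t_{j+1})\le8\Omega_{j+1}. \label{stepm}
\end{gather}
Assume the claim for all steps $l<j$. Then $\Omega_l$ and $d_l$ increase with $l$, and $P_l\ge\Lambda^{5/4}$. If $\Lambda^{-5/4}\le\delta$, Eq.~(\ref{step}) gives
\begin{equation}
\kappa_{l+1}^3-\kappa_l^3=3c^2d_l\,[1+O(\delta)]. \label{kappa}
\end{equation}
In particular, $t_{j+1}\lesssim S/\mu+\kappa_j^3/c^2\ll b^{-2}$. Let $T\in[t_j,t_{j+1}]$ be admissible, with
\begin{equation}
|\Omega-\Omega_j|\le2/d_j\quad\text{on }[t_j,T]. \label{boot}
\end{equation}
We prove (\ref{step}) up to $T$. This improves (\ref{boot}), so continuity allows us to take $T=t_{j+1}$.

\textit{The spectrum of the source.} On step $l\le j$, $e^{-i\Theta}$ equals $e^{-i\Omega_lt}$ times a unimodular function of total variation at most $2$. By (\ref{slow}), the integral of $e^{i(Et-\Theta)}$ over any subinterval of that step is $\lesssim\min(d_l,|E-\Omega_l|^{-1})$. The numbers $\Omega_l$ are spaced by at least $1/(2d_j)$, and there are fewer than $b^{-2}$ of them. The sum over $l$ is therefore $O(Ld_j)$.

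The interval $[0,t_0]$ adds at most $bS/\mu\lesssim L\sqrt{\kappa_j}$ to the integral in (\ref{H}). Also $b\sqrt T\lesssim L\sqrt{\kappa_j}$. So (\ref{H}) holds with
\[
\varepsilon=CL\sqrt{\kappa_j}\lesssim L^{-11/2},
\]
and Lemma 3 applies.

\textit{The small terms.} Integrate (\ref{main}) from $t_j$ to $t\le T$. We express all errors in units of $1/d_j$, and use $bd_j\sim\sqrt{\kappa_j}$. The last term of (\ref{main}) gives $O(\kappa_j+L^5\kappa_j^{3/2})$. For the term with $v_1$, use (\ref{slow}) and Lemma 2(c) at the two frequencies $E=\Omega_j$ and $E=\Omega_j-2\omega$. Its contribution is
\[
\lesssim d_j\,b\,L\kappa_j^{-1}\,L^3\varepsilon^2\lesssim L^6\sqrt{\kappa_j}\lesssim L^{-1/2}.
\]

\textit{The leading term.} Split $z=z_{\rm old}+z_{\rm new}$, according as $t'<t_j$ or $t'>t_j$ in (\ref{zm}). Then
\[
e^{i\Theta}z_{\rm new}=\int_0^{t-t_j}\frac{e^{i\Omega_j\sigma}a(\sigma)}{\sqrt{2\pi i\sigma}}\,d\sigma
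=\frac1{\kappa_j}+O\Bigl(\frac1{\Omega_j\sqrt{t-t_j}}\Bigr).
\]
Here $a(0)=1$, and $|a'|\le2/d_j$ by (\ref{boot}). The part with $a$ replaced by $1$ is a Fresnel integral. The rest is integrated by parts, using $|[\sigma^{-1/2}(a-1)]'|\lesssim\sigma^{-1/2}/d_j$.

In the integral of (\ref{main}), the constant $1/\kappa_j$ produces $c^2(t-t_j)/\kappa_j=(t-t_j)/d_j^2$. The factors $\alpha$ and $1-e^{-2i\omega t}$ change this by $O(L^3\varepsilon^2+1/d_j)$ units. The remainder in $z_{\rm new}$ contributes $c^2d_j^{3/2}/\Omega_j\sim P_j^{-1/2}$ units.

For the old part, direct differentiation gives $|\dot z_{\rm old}|\lesssim(t-t_j)^{-1/2}$. By (\ref{cube}) and the bound on $m(t_j)$,
\[
|z_{\rm old}(t_j)|\lesssim(\Omega_j/c^2)^{1/3}\sim P_j^{1/6}\sqrt{d_j}.
\]
So the initial size and total variation of $z_{\rm old}$ on the step are $O(P_j^{1/6}\sqrt{d_j})$. In (\ref{main}) it multiplies $e^{i\Omega_jt}$ and $e^{i(\Omega_j-2\omega)t}$, whose primitives are $O(1/\Omega_j)$. By (\ref{slow}), it contributes $O(P_j^{-1/3})$ units.

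The total error is $O(\Lambda^{-5/12}+L^{-1/2})$ units. This is below $\delta$ once $\Lambda$ is large and $b$ is small, which proves (\ref{step}). The same evaluation of the leading term, without the factor $\alpha(1-e^{-2i\omega t})$, gives
\[
\tfrac12c^2[m(t_{j+1})-m(t_j)]\le(1+\delta)/d_j\le2(\Omega_{j+1}-\Omega_j).
\]
This proves (\ref{stepm}) and completes the induction.

\textit{Summation.} Add up (\ref{kappa}), and use (\ref{step}) on the last, incomplete step. Since $d_j\le2d_{j-1}$, we obtain
\[
[2\Omega(t)]^{3/2}=\kappa_0^3+3c^2(t-t_0)+O\bigl(\delta c^2(t+d_0)\bigr).
\]
For $t\le b^{-2}L^{-39}$ and $\Delta\le L^{-26}$, this keeps $\kappa_j$ below $2L^{-13}$. The induction thus covers the whole interval.

If $t_0=0$, then $\kappa_0=\kappa_*$, and $t\ge d_0$ for $s_*\ge2$. If $t_0>0$, then $t_0$, $d_0$, $\kappa_0^3/c^2$ and $|\Delta|^{3/2}/c^2$ are bounded by a constant multiple of $1/\mu$, the constant depending on $\Lambda$ and $S$. They are negligible against $t$ when $s_*$ is large. In both cases (\ref{law}) follows from $1-\lambda^2=2\Omega-2\Delta$. The $H^1$ bound follows from (\ref{bounds}) and Lemma 1. \qed

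\section{Conclusion}

We have given a nonlinear theory, with proofs, of the resonance of the fundamental NLS soliton under weak nonlinearity management. The $|\Delta|^{-1/2}$ law of Ref.~\cite{SM} is the wing of a finite resonance of width $b^{4/5}$ and height $b^{3/5}$, governed by Eq.~(\ref{red}). Below the resonance, runaway emission sets in at $b\sim|\Delta|^{5/4}$. Once it has started, the soliton decays according to Eq.~(\ref{law}).

Several questions remain open. The coefficient of the threshold is only bracketed, between $1.62$ and $2.62$. The bounded regime is established up to $t=b^{-5/6}$, and not for all time. The decay law stops a logarithmic factor short of $t\sim b^{-2}$, where a finite fraction of the norm should be lost. We have not optimized the powers of the logarithm, but removing them would require a nonperturbative treatment of the emitted waves. The splitting of higher-order solitons has not been addressed here.

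\end{document}
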